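\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{teo}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\DR}{DR}
\newcommand{\kk}{\Bbbk}
\newcommand{\de}{\mathrm{d}}
\newcommand{\ld}[1]{\mathcal{L}_{#1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\TQ}{\mathrm{T}Q}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title{A short proof of the Poisson-Nijenhuis theorem\\ for quiver path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of the theorem of Bartocci and
  Tacchella that a Poisson-Nijenhuis structure on a path algebra yields
  compatible double Poisson structures. The hypotheses are read as three linear
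  relations over a polynomial ring, and the whole hierarchy follows from one
  elimination.
\end{abstract}

\section{Introduction}

Poisson-Nijenhuis (PN) structures are a standard source of compatible Poisson
brackets. Magri and Morosi \cite{mm84} showed that, if a Poisson bivector $\pi$
and a torsionless tensor $N$ of type $(1,1)$ satisfy two compatibility
conditions, then the bivectors $N^k\pi$ are Poisson and pairwise compatible.
Kosmann-Schwarzbach and Magri \cite{ksm90} recast this result in terms of
deformations of Lie brackets.

Bartocci and Tacchella \cite{bt} carried the theory over to the path algebra of
a quiver. There Poisson bivectors are replaced by Van den Bergh's double Poisson
structures \cite{vdb08}, in the form given to them by Bielawski \cite{bie13}.
Their main result \cite[Theorem 14]{bt} says that the bivector $\pi^N$ attached
to a PN structure $(\pi,N)$ is double Poisson and compatible with $\pi$. Their
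proof follows \cite{ksm90}. It puts a Lie bracket on 1-forms, identifies three
deformations of it, and shows by an auxiliary identity that the transpose $N^*$
is torsionless. It then applies the deformation theorem for Lie algebras and
returns from the Jacobi identity to the Schouten bracket.

The shortest classical arguments we know are those written out in \cite{wade}
for manifolds and in \cite{hls} for Lie algebras. They avoid some of these steps
by mapping the deformed bracket of 1-forms to vector fields. The Poisson
property and the compatibility are checked separately, and the higher members of
the hierarchy require further lemmas. A noninductive proof on manifolds, through
a two-parameter family of PN structures, is due to Monterde \cite{mon04}.

In this paper we prove the theorem of Bartocci and Tacchella, together with the
whole hierarchy (theorem \ref{main}), using no bracket of 1-forms, no deformed
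calculus and no Jacobi identity. We split the value of $[\pi,\pi]$ on three
1-forms into three terms $u,v,w$, and let $x,y,z$ denote the insertion of $N^*$
in the three arguments. The splitting is chosen so that the vanishing of
$[\pi,\pi]$, of the Magri-Morosi concomitant and of the torsion give, term by
term,
\[ u+v+w=0\,,\qquad (x-z)u+(y-z)v=0\,,\qquad (x-z)(y-z)w=0\,. \]
The value of $[\pi^N,\pi^N]$ becomes $yz\,u+xz\,v+xy\,w$, which is a combination
of the three left-hand sides with coefficients $yz$, $z$ and $1$. The same
elimination works for any polynomial in $N$.

Two ingredients are borrowed. Lemma \ref{split} is the path algebra form of a
classical expression for the Schouten bracket \cite{gd80,ksm90}. The action of
polynomials in three variables on tensors, and the use of divided differences
with it, come from Bogoyavlenskij's work on the Nijenhuis and Haantjes torsions
\cite{bog04}; see \cite{adg} for the same device applied to the Courant bracket.
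Our contribution is the reduction of the PN conditions to the three relations
above.

Any proof that works with 1-forms must also show that a Schouten bracket
vanishing on them is zero. In \cite{bt} this step lies inside a criterion quoted
from \cite{ksm90}. We prove it directly (lemma \ref{detect}) from the uniqueness
of $\pi^N$, which is part of the definition of that bivector in \cite{bt}. In
section \ref{sec:ex} we check that uniqueness holds for the quivers studied
there. We also show that it can fail, that the statement is then false as it
stands, and what our proof gives in that case. Section \ref{sec:fin} comments on
the hypotheses.

\subsection{Quivers, derivations and forms}

Let $\kk$ be a field of characteristic zero and $Q$ a finite quiver, identified
with its set of arrows. Paths, including the trivial ones, are composed from
right to left and form a basis of $\kk Q$. A path is \emph{parallel} to an arrow
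$a$ if it runs from the tail $t(a)$ to the head $h(a)$, and \emph{opposite} to
$a$ if it runs from $h(a)$ to $t(a)$.

We write $\Der(Q)$ for the derivations of $\kk Q$ that kill the trivial paths,
and $p\,\partial_a$ for the one that sends $a$ to $p$ and the other arrows to
zero. The noncommutative de Rham complex relative to the vertices is
$\DR^\bullet(Q)$. The space $\DR^0(Q)=\kk Q/[\kk Q,\kk Q]$ has as a basis the
\emph{necklaces}, that is, the closed paths up to rotation. A 1-form is written
uniquely as $\alpha=\sum_a\alpha_a\,\de a$, where $\alpha_a$ is a linear
combination of paths opposite to $a$. For $\theta\in\Der(Q)$ we put
\[ \pair{\alpha}{\theta}=i_\theta\alpha=\sum_a\alpha_a\theta(a)\in\DR^0(Q)\,,
\qquad \ld{\theta}=\de\, i_\theta+i_\theta\,\de\,. \]

\section{Non-commutative PN hierarchies}

\subsection{Polyvector fields}

We use the definitions of \cite{bie13,bt}. The quiver $\TQ$ is obtained from $Q$
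by adding an arrow $\partial_a$ opposite to each $a\in Q$. Its path algebra is
graded by the number of letters $\partial_a$, and its quotient by graded
commutators is the space $\V Q=\bigoplus_r\V^rQ$ of polyvector fields. For an
arrow $c$ and a path $W$ of $\TQ$, let
\[ D_cW=\sum_{W=XcY}(-1)^{\deg(Xc)\deg Y}\,YX\,. \]

\begin{defn}
  The \emph{Schouten bracket} of $\rho,\sigma\in\V^2Q$ is
  \begin{equation}\label{schouten}
    [\rho,\sigma]=\sum_{a\in Q}\bigl(D_{\partial_a}\rho\;D_a\sigma+
    D_{\partial_a}\sigma\;D_a\rho\bigr)\in\V^3Q\,.
  \end{equation}
  A bivector $\rho$ is a \emph{double Poisson structure} if $[\rho,\rho]=0$.
  Two such structures $\rho,\sigma$ are \emph{compatible} if $[\rho,\sigma]=0$.
\end{defn}

An element of degree $r$ of $\kk\TQ$ is evaluated on $r$ one-forms as follows.
In each word replace the $j$-th letter of type $\partial_a$ by the coefficient
of $\de a$ in the $j$-th form, then antisymmetrize in the forms with weight
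$1/r!$. In this way an element of $\V^rQ$ gives an alternating map with values
in $\DR^0(Q)$.

The map $\tilde\rho\colon\DR^1(Q)\to\Der(Q)$ associated to a bivector is defined
by linearity from
\begin{equation}\label{tilde}
  \tilde\rho(\alpha)=\tfrac12\bigl(X\alpha_aY\partial_b-Y\alpha_bX\partial_a\bigr)
  \qquad\text{for }\rho=X\partial_aY\partial_b\,.
\end{equation}
Thus $\tilde\rho(\alpha)(c)=\frac12(D_{\partial_c}\rho)(\alpha)$ for every arrow
$c\in Q$, and
$\rho(\alpha,\beta)=\pair{\beta}{\tilde\rho\alpha}=-\pair{\alpha}{\tilde\rho\beta}$.

\subsection{The Schouten bracket on 1-forms}

\begin{lem}\label{split}
  Let $\rho\in\V^2Q$ and $R=\tilde\rho$. For all
  $\alpha,\beta,\gamma\in\DR^1(Q)$,
  \begin{equation}\label{three}
    \tfrac34[\rho,\rho](\alpha,\beta,\gamma)=
    -\pair{i_{R\beta}\de\alpha}{R\gamma}+\pair{\ld{R\alpha}\beta}{R\gamma}
    +\pair{\gamma}{[R\alpha,R\beta]}\,.
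  \end{equation}
\end{lem}
\begin{proof}
  Put $\theta=R\alpha$, $\eta=R\beta$, $\zeta=R\gamma$. Let $\nabla_\theta$ act
  on 1-forms, derivations and bivectors by applying $\theta$ to the arrows of
  $Q$ and treating the symbols $\de a$, $\partial_a$ as constants. Then
  $\nabla_\theta\rho=\sum_a\theta(a)D_a\rho$. Since
  $[\rho,\rho]=2\sum_aD_{\partial_a}\rho\,D_a\rho$ and
  $(D_{\partial_a}\rho)(\alpha)=2\theta(a)$, the left-hand side of
  \eqref{three} is
  \[ (\nabla_\theta\rho)(\beta,\gamma)-(\nabla_\eta\rho)(\alpha,\gamma)
  +(\nabla_\zeta\rho)(\alpha,\beta)\,. \]
  The Leibniz rule applied to \eqref{tilde}, with the skew-symmetry of $R$,
  turns this into
  \[ \bigl(\pair{\gamma}{\nabla_\theta\eta}+\pair{\nabla_\theta\beta}{\zeta}\bigr)
  -\bigl(\pair{\gamma}{\nabla_\eta\theta}+\pair{\nabla_\eta\alpha}{\zeta}\bigr)
  +\bigl(\pair{\beta}{\nabla_\zeta\theta}+\pair{\nabla_\zeta\alpha}{\eta}\bigr)\,. \]
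  The right-hand side of \eqref{three} consists of the same six terms, because
  \[ \pair{i_\eta\de\alpha}{\zeta}=\pair{\nabla_\eta\alpha}{\zeta}-\pair{\nabla_\zeta\alpha}{\eta}\,,
  \quad
  \pair{\ld{\theta}\beta}{\zeta}=\pair{\nabla_\theta\beta}{\zeta}+\pair{\beta}{\nabla_\zeta\theta} \]
  and $[\theta,\eta]=\nabla_\theta\eta-\nabla_\eta\theta$.
\end{proof}

To recover a trivector from its values, let $Q^+$ be the quiver obtained from
$Q$ by adding three arrows $a_1,a_2,a_3$ opposite to each $a\in Q$, and put
$\xi_j=\sum_{a\in Q}a_j\,\de a$. For $\tau\in\V^3Q$,
\begin{equation}\label{generic}
  \tau(\xi_1,\xi_2,\xi_3)=0\quad\Longrightarrow\quad\tau=0\,.
\end{equation}
Indeed, keep the necklaces in which the indices occur in the cyclic order
$1,2,3$, and replace each $a_j$ by $\partial_a$. Rotations carry no sign in
degree three, and the result is $\tau/2$. In the next lemma long paths of $Q$
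play the role of the new arrows.

\begin{lem}\label{detect}
  Suppose that bivectors on $Q$ are determined by their associated maps. If
  $\rho\in\V^2Q$ and $[\rho,\rho]$ vanishes on all triples in $\DR^1(Q)$, then
  $[\rho,\rho]=0$.
\end{lem}
\begin{proof}
  Write $\rho$ as a combination of words that are nonzero in $\V^2Q$, and let
  $\partial_a$ occur in one of them, say, after a rotation, in
  $X\partial_aY\partial_b$. The map \eqref{tilde} of this word is nonzero, so
  some path $Z$ is opposite to $a$ or to $b$. Hence two distinct paths $U,V$ are
  parallel to $a$: take $a$ and $aZa$ in the first case, $YZX$ and $YZbZX$ in
  the second. The bivector $U\partial_aV\partial_a$ is nonzero, as no nontrivial
  rotation fixes this word. So its map is nonzero, that is, $UsV\ne VsU$ for
  some path $s$ opposite to $a$. Then $p=sUsV$ and $q=sVsU$ are distinct closed
  paths at $t(a)$ of the same length $m$.

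  Fix $L$ and consider the path $S=p^nqs$, opposite to $a$, with $n$ so large
  that its length satisfies $|S|+L\le 2(n-1)m$. If $W$ is a path of $Q^+$
  parallel to $a$ and $|W|\le L$, then $S$ occurs only once in the necklace
  $WS$. This is a standard periodicity argument (cf.~\cite{fw65}). Two
  occurrences would start at a cyclic distance $d$ with $0<d\le(n-1)m$, so the
  letters of $S$ would satisfy $S_i=S_{i-d}$ for $d<i\le|S|$. Let $j>m$ be the
  first index with $S_j\ne S_{j-m}$. It exists because $p\neq q$, and
  $j>nm\ge d+m$. Then $S_j=S_{j-d}=S_{j-d-m}=S_{j-m}$, a contradiction.

  Distinct paths $W$ of length at most $L$ therefore give distinct necklaces
  $WS$. As $L$ is arbitrary, a combination $F$ of paths of $Q^+$ parallel to $a$
  must be zero if $FS=0$ in $\DR^0(Q^+)$ for every path $S$ of $Q$ opposite to
  $a$.

  Now, for fixed $\beta$ and $\gamma$, we can write
  $[\rho,\rho](\alpha,\beta,\gamma)=\sum_aF_a\alpha_a$ with $F_a$ independent of
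  $\alpha$. By \eqref{schouten} only the arrows $a$ considered above appear.
  Taking $\alpha=S\,\de a$ gives $F_a=0$, so the expression vanishes for
  $\alpha=\xi_1$ too. The same reasoning in the second and then in the third
  argument gives $[\rho,\rho](\xi_1,\xi_2,\xi_3)=0$, and \eqref{generic}
  applies.
\end{proof}

\subsection{PN structures and their hierarchies}

An endomorphism $N$ of $\Der(Q)$ is \emph{regular} \cite{bt} if
$N\theta=i_\theta\circ\de^N$ for a derivation $\de^N$ of $\kk Q$ with values in
the bimodule of 1-forms. Writing out $\de^N$ on the arrows, this means that $N$
is a finite linear combination of maps $\theta\mapsto X\theta(a)Y\partial_b$,
with $X,Y$ paths. Its transpose $N^*$ is the same combination of the maps
$\alpha\mapsto Y\alpha_bX\,\de a$, and
$\pair{N^*\alpha}{\theta}=\pair{\alpha}{N\theta}$.

\begin{defn}[\cite{bt}]
  Let $\pi$ be a double Poisson structure, $P=\tilde\pi$, and let $N$ be
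  regular. The pair $(\pi,N)$ is a \emph{PN structure} on $\kk Q$ if $NP=PN^*$
  and the torsion and the Magri-Morosi concomitant,
  \begin{align*}
    \mathcal{T}_N(\theta,\eta)&=[N\theta,N\eta]-N[N\theta,\eta]-N[\theta,N\eta]+N^2[\theta,\eta]\,,\\
    C(\alpha,\beta)&=\ld{P\alpha}N^*\beta-\ld{P\beta}N^*\alpha-\de(\pi(N^*\alpha,\beta))
    -N^*\bigl(\ld{P\alpha}\beta-\ld{P\beta}\alpha-\de(\pi(\alpha,\beta))\bigr)\,,
  \end{align*}
  vanish identically.
\end{defn}

Each map $N^kP$ comes from a bivector. Let $\delta$ be the degree zero
derivation of $\kk\TQ$ that kills $\kk Q$ and transforms the letters
$\partial_a$ as $N^*$ transforms the coefficients $\alpha_a$. By \eqref{tilde}
the map associated to $\delta\rho$ is $\tilde\rho N^*+N\tilde\rho$, according as
$\delta$ acts on the letter replaced by $\alpha$ or on the other one. So
$\pi_k=(\delta/2)^k\pi$ has associated map $N^kP$.

In \cite{bt}, $\pi^N$ is defined as the unique bivector with associated map
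$NP$. Its uniqueness amounts to the injectivity of the linear map
$\rho\mapsto\tilde\rho$, and then $\pi^N=\pi_1$.

\begin{teo}\label{main}
  Let $Q$ be a quiver, $(\pi,N)$ a PN structure on $\kk Q$, and $\pi^N$ the
  unique bivector with associated map $N\tilde\pi$. Then $\pi^N$ is a double
  Poisson structure compatible with $\pi$. More generally, the bivectors
  $\pi_k$, $k\ge0$, are pairwise compatible double Poisson structures.
\end{teo}
\begin{proof}
  Let $\kk[x,y,z]$ act on trilinear maps $\DR^1(Q)^3\to\DR^0(Q)$, where $x$, $y$
  and $z$ insert $N^*$ in the first, second and third argument. Consider the
  three terms of \eqref{three} for $\pi$, as functions of
  $(\alpha,\beta,\gamma)$:
  \[ u=-\pair{i_{P\beta}\de\alpha}{P\gamma}\,,\qquad
  v=\pair{\ld{P\alpha}\beta}{P\gamma}\,,\qquad
  w=\pair{\gamma}{[P\alpha,P\beta]}\,. \]
  By Cartan's formula,
  $i_{P\beta}\de\alpha=\ld{P\beta}\alpha+\de(\pi(\alpha,\beta))$. Since
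  $NP=PN^*$, the equations $[\pi,\pi](\alpha,\beta,\gamma)=0$,
  $\pair{C(\alpha,\beta)}{P\gamma}=0$ and
  $\pair{\gamma}{\mathcal{T}_N(P\alpha,P\beta)}=0$ read, respectively,
  \begin{equation}\label{rel}
    u+v+w=0\,,\qquad yv+xu-z(v+u)=0\,,\qquad (xy-zx-zy+z^2)w=0\,.
  \end{equation}
  Eliminating $u$ from the first two gives $(x-y)v=(z-x)w$. Call this common
  value $r$. The third relation says that $(y-z)r=0$.

  Let $f(t)=\sum_kc_kt^k$ be any polynomial and $\rho=\sum_kc_k\pi_k$, so that
  $\tilde\rho=Pf(N^*)$. Write $f(x)-f(y)=(x-y)g(x,y)$. By lemma \ref{split}, as
  trilinear maps,
  \begin{equation}\label{elim}
    \begin{aligned}
      \tfrac34[\rho,\rho]&=f(y)f(z)\,u+f(x)f(z)\,v+f(x)f(y)\,w\\
      &=f(z)\bigl(f(x)-f(y)\bigr)v+f(y)\bigl(f(x)-f(z)\bigr)w\\
      &=\bigl(f(z)g(x,y)-f(y)g(x,z)\bigr)\,r=0\,,
    \end{aligned}
  \end{equation}
  because the last polynomial vanishes at $y=z$ and so is a multiple of $y-z$.
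  By lemma \ref{detect}, $[\rho,\rho]=0$ in $\V^3Q$. Taking $\rho=\pi_k$ and
  $\rho=\pi_k+\pi_l$ we obtain $[\pi_k,\pi_l]=0$ for all $k,l\ge0$.
\end{proof}

\section{Examples}
\label{sec:ex}

This section concerns the uniqueness of $\pi^N$. It is not used in the proof
above.

\subsection{Double quivers}

Let $Q$ be the double of a quiver, with involution $a\mapsto a^*$, and suppose
that every vertex is the tail of at least two arrows of $Q$. This covers the
Calogero-Moser and Gibbons-Hermsen quivers of \cite{bt}. Given $a$, choose
arrows $b\ne c$ with tail $t(a)$ and put $s=a^*$, $p=b^*b$, $q=c^*c$. With these
paths the argument of lemma \ref{detect} shows that $\tilde\rho=0$ implies
$\rho(\xi_1,\xi_2)=0$. The substitution
$Xa_1Yb_2\mapsto X\partial_aY\partial_b$ sends $\rho(\xi_1,\xi_2)$ to $\rho$, so
$\rho=0$. Thus $\pi^N$ is unique for every PN structure on $\kk Q$.

\subsection{The quiver with one loop}

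Let $Q$ consist of one loop $a$, and write $\partial=\partial_a$. Since $\kk Q$
is commutative, \eqref{tilde} gives $\tilde\rho=0$ for every bivector. Take
$\pi=a\partial^2$, for which $[\pi,\pi]=2(a\partial-\partial a)\partial^2=0$,
and the torsionless endomorphism $N\theta=a\theta(a)\partial$. The compatibility
conditions hold because $P=0$. Every bivector has associated map $NP$, and the
natural choice $\pi_1=\frac12a^2\partial^2$ is not double Poisson:
\[ [\pi_1,\pi_1]=\tfrac12(a^2\partial-\partial a^2)(a\partial^2+\partial^2a)
=\tfrac12(a^2\partial a\partial^2-a^2\partial^2a\partial)\ne0\,. \]
So the uniqueness presupposed in \cite{bt} is a condition on the quiver, and it
cannot be dropped from the theorem.

\begin{rem}
  Uniqueness enters our proof only through lemma \ref{detect}, so two statements
  hold for every quiver. First, \eqref{elim} shows that $[\pi_k,\pi_l]$ vanishes
  on all triples of 1-forms, whichever bivectors are chosen to represent the
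  maps $N^kP$. Second, suppose that the formulas defining $\pi$ and $N$ still
  give a PN structure on $\kk Q^+$. Then \eqref{elim}, applied on $Q^+$, and
  \eqref{generic} give $[\pi_k,\pi_l]=0$ in $\V^3Q$ for
  $\pi_k=(\delta/2)^k\pi$.
\end{rem}

\section{Final remarks}
\label{sec:fin}

The relations \eqref{rel} use the torsion only on the image of $P$, and the
concomitant only through its pairing with that image. Theorem \ref{main}
therefore holds under these weaker hypotheses, as is known for manifolds (see
\cite{wade}).

The elimination \eqref{elim} makes no reference to quivers. On a manifold or a
Lie algebroid, formula \eqref{three} is classical up to normalization and a
trivector is determined by its values. There the two paragraphs that prove
theorem \ref{main} give the Magri-Morosi hierarchy with no further preparation.

\end{document}
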